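# A Smooth Exact Ancillary Statistic for the Correlation Coefficient: A Solution of the Nile Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider a sample from the bivariate normal distribution with zero means, unit variances and unknown correlation. It has been an open question, known as the Flatto–Shepp form of Fisher's problem of the Nile, whether some nontrivial function of the minimal sufficient statistic has a distribution that is free of the correlation. We prove that such a function exists for every sample size and can be taken infinitely differentiable. More precisely, there is a smooth function of the sufficient statistic, increasing in both arguments, whose fractional part is exactly uniform for every correlation. The proof uses unbiased estimators of zero to correct the level curves of a rapidly oscillating phase. It extends, with piecewise smooth ancillaries, to all planar exponential families with a smooth carrier whose natural parameter lies on a hyperbola. We also prove that no nontrivial ancillary statistic is increasing in both arguments.

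**Index Terms**—Ancillary statistic, problem of the Nile, curved exponential family, unbiased estimator of zero, similar region, incomplete sufficient statistic.

## I. Introduction

Fisher's problem of the Nile [2] asks for a division of a village's land in which every household receives a fixed share of the harvest, whatever the height of the flood. In statistical terms, one seeks events whose probabilities are prescribed and do not depend on the parameter. For finitely many parameter values and nonatomic distributions, such events always exist [3]. They cannot be nontrivial functions of a boundedly complete sufficient statistic [4]. The difficult case is that of a minimal sufficient statistic which is incomplete.

The standard test case, due to Flatto and Shepp [5], is a bivariate normal vector $(X,Y)$ with standard normal components and unknown correlation $\rho$. Each of $X$ and $Y$ is ancillary, but neither is a function of the minimal sufficient statistic. Whether a nontrivial ancillary function of that statistic exists is recorded as an open problem by Lehmann and Romano [6, pp. 397–398] and by Kagan and Malinovsky [7].

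Several weaker facts are known. For one observation, no ancillary set has finite positive Lebesgue measure [5]. Functions of the sufficient statistic with constant *mean* exist [7]. Wijsman [8] obtained such functions from polynomial constraints on the natural parameter, which leads to randomized similar tests. Approximate ancillaries for this model are discussed in [10]. For certain Behrens–Fisher problems, Linnik [9] presents measurable nonrandomized similar regions, based on a lemma of Romanovskii and Sudakov, together with nonexistence results for regular ones.

We work with unbiased estimators of zero, as do Jung, Ben-Haim, Hlawatsch and Eldar [1]. For a sparse Gaussian mean, they observed that a product of sufficiently many mean-zero factors has expectation zero on the whole parameter set. Such a product can therefore be tuned and added to an estimator without creating bias. In dimension two, their parameter set is the cross $\theta_1\theta_2=0$, and their correction terms have vanishing row and column integrals. There the idea already produces an ancillary: the sum modulo one of the two probability integral transforms is uniform whenever one mean is zero. Related constructions appear in tests of mediation [11]. The natural parameter of the correlation model lies on the hyperbola $\theta_1\theta_2=1$. We use unbiased estimators of zero for the hyperbola to make an entire distribution independent of the parameter.

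Two further ingredients are classical. A rapidly varying phase is nearly uniform modulo one [12], and averaging over the branches of an expanding map contracts derivatives [13].

The paper is organized as follows. Section II states the existence results and describes the unbiased estimators of zero. Section III constructs the ancillary statistic. Section IV shows that monotone ancillaries do not exist. The longer proofs are collected in the appendices.

*Notation:* Smooth means infinitely differentiable, and subscripts $x,y,a$ denote partial derivatives. We write $R=[-1,1]^2$. The *marginals* of a bounded function $F$ supported in $R$ are the pair $\mathsf MF=(\int F\,dy,\int F\,dx)$. For a function $\phi$ of one variable, $[\phi]_k=\sup|\phi^{(k)}|$ and $|\phi|_k=\max_{j\le k}[\phi]_j$. The sawtooth function is $b(\tau)=\frac12-\tau+\lfloor\tau\rfloor$.

## II. The Nile Model

### A. Problem Setting

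Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent bivariate normal vectors with zero means, unit variances and correlation $\rho\in(-1,1)$. A minimal sufficient statistic is
$$S=\frac18\sum_{i=1}^n(X_i+Y_i)^2,\qquad T=\frac18\sum_{i=1}^n(X_i-Y_i)^2 .$$
With $\lambda=(1-\rho)/(1+\rho)\in(0,\infty)$, its density on $(0,\infty)^2$ is proportional to
$$(st)^{n/2-1}e^{-s-t}\;e^{-\lambda s-t/\lambda}. \tag{1}$$
A statistic is *ancillary* if its distribution does not depend on $\rho$. In Fisher's own example the factor $e^{-s-t}$ is absent, and $ST$ is ancillary by scale invariance [7]. That symmetry is lost in (1).

### B. Existence of Smooth Ancillaries

**Theorem 1.** *For every $n\ge1$ there is a smooth function $\Psi$ on $(0,\infty)^2$, with both partial derivatives positive, such that the fractional part of $\Psi(S,T)$ is uniformly distributed on $[0,1)$ for every $\rho\in(-1,1)$.*

In particular, $\cos 2\pi\Psi(S,T)$ is a smooth nonconstant ancillary. Cutting $[0,1)$ into intervals divides Fisher's land in any prescribed proportions. Each lot is a union of strips bounded by smooth curves, and only finitely many strips meet any compact subset of $(0,\infty)^2$.

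Theorem 1 is a special case of the following result, which is proved in Section III.

**Theorem 2.** *Let $h>0$ be smooth on $\mathbb R^2$, and let $q_1,q_2$ be smooth on $\mathbb R$. Assume that every derivative of $\log h$ of positive order is bounded, and that $q_1,q_2$ and each of their derivatives are bounded. Then there is a smooth $\Psi$ on $\mathbb R^2$ with $\Psi_x,\Psi_y>0$ such that*
$$\int e^{2\pi ik\Psi}\,h\,\ell\;dx\,dy=0,\qquad k\in\mathbb Z\setminus\{0\}, \tag{2}$$
*for every smooth $\ell$ with $\int h|\ell|<\infty$ that satisfies*
$$\ell_{xy}=q_1(x)q_2(y)\,\ell . \tag{3}$$

*Proof of Theorem 1:* Substitute $s=\varphi(x)$ and $t=\varphi(y)$, where $\varphi(x)=\log(1+e^x)$. Then (1) becomes $h\ell$ with
$$h=\{\varphi(x)\varphi(y)\}^{n/2-1}e^{-\varphi(x)-\varphi(y)}\varphi'(x)\varphi'(y),\qquad \ell=e^{-\lambda\varphi(x)-\varphi(y)/\lambda}.$$
For every $\lambda$, equation (3) holds with $q_1=q_2=\varphi'$. The functions $\varphi'$ and $(\log\varphi')'=1-\varphi'$ are bounded together with each derivative. The same holds for $\varphi'/\varphi$: on $x\ge0$ we have $\varphi\ge\log2$, and on $x\le0$ the ratio is a smooth function of $e^x\in[0,1]$. Thus Theorem 2 applies. By (2), all nontrivial Fourier coefficients of the law of $\Psi$ modulo one vanish. $\square$

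If discontinuities on a null set are allowed, no growth assumption is needed.

**Corollary 3.** *Let $h_0>0$ be smooth on an open set $\Omega\subset\mathbb R^2$. Consider a family of densities on $\Omega$ proportional to $h_0(s,t)e^{\theta_1s+\theta_2t}$, where $\theta_1\theta_2=\kappa$ for a fixed $\kappa\in\mathbb R$. There is a function of $(s,t)$, smooth on an open set of full measure in $\Omega$, whose fractional part is uniform under every member of the family.*

*Proof:* Up to a null set, $\Omega$ is a countable disjoint union of open squares with closures in $\Omega$. Parametrize the sides of one square by $\varphi_1(x)$ and $\varphi_2(y)$, each an increasing affine function of the logistic function. Apply Theorem 2 with $h=h_0(\varphi_1,\varphi_2)\varphi_1'\varphi_2'$, $q_1=\kappa\varphi_1'$ and $q_2=\varphi_2'$. Then sum (2) over the squares. $\square$

### C. Unbiased Estimators of Zero

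Fix a smooth $\chi\ge0$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(x+j)=1$. Note that $\int\chi=1$. For $\phi$ supported in $[-1,1]$, put
$$(G\phi)(x)=\int_{-1}^x\Big(\phi(x')-\chi(x')\int\phi\Big)dx' .$$
Then $G\phi$ is supported in $[-1,1]$ and $|G\phi|_0\le4|\phi|_0$. Let $G^{(x)}$ and $G^{(y)}$ denote $G$ acting in the indicated variable, and define
$$KF=q_1(x)q_2(y)\,G^{(x)}G^{(y)}F .$$

**Lemma 4.** *Suppose that $16\sup|q_1(x)q_2(y)|<1$. Let $F$ be bounded, measurable and supported in $R$. If*
$$\mathsf M\sum_{m\ge0}K^mF=0, \tag{4}$$
*then $\int F\ell=0$ for every smooth solution $\ell$ of (3).*

*Proof:* The series $v=\sum_mK^mF$ converges uniformly. The function $g=G^{(x)}G^{(y)}v$ is supported in $R$. Since both marginals of $v$ vanish, $g$ is the double primitive of $v$, so $g_{xy}=v$ in the sense of distributions. Hence $F=v-Kv=g_{xy}-q_1q_2g$, and
$$\int F\ell=\int g\,(\ell_{xy}-q_1q_2\ell)=0. \qquad\square$$

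For $q_1q_2=0$, condition (4) says that all row and column integrals of $F$ vanish, as they do for the product corrections of [1]. The terms with $m\ge1$ account for the passage to the hyperbola. The last step of the proof is Wijsman's argument [8].

## III. Construction of the Ancillary Statistic

We now prove Theorem 2. We start from a rapidly varying phase and move its level curves so that the remaining error satisfies (4) on each cell of a grid. Moving a curve to correct one marginal disturbs the other. We therefore correct columns where the curves are steep and rows where they are flat. The disturbance then has smaller derivatives than the correction that caused it.

### A. The Unperturbed Phase

Let $\varepsilon\in(0,1]$. The assertion of Theorem 2 is unchanged if $h$ is replaced by $h(\varepsilon x,\varepsilon y)$ and $q_i(x)$ by $\varepsilon q_i(\varepsilon x)$. We make this replacement. The derivatives of $\log h$ are then bounded uniformly in $\varepsilon$, while $q_i$ and each of its derivatives are $O(\varepsilon)$.

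Fix a smooth, odd, $1$-periodic function $\omega$ with $|\omega|\le1$ and $\omega=1$ on $[\frac18,\frac38]$. For $\delta\in(0,\frac14]$ define
$$\psi(x,y)=x+y+(1-\delta)\int_0^{x-y}\omega .$$
This function is symmetric, and $\psi_x,\psi_y\in[\delta,2-\delta]$. Its gradient equals $(2-\delta,\delta)$ on the *steep bands* $\mathcal S$ and $(\delta,2-\delta)$ on the *flat bands* $\mathcal F$, where
$$\mathcal S=\{x-y\in[\tfrac18,\tfrac38]+\mathbb Z\},\qquad \mathcal F=\{y-x\in[\tfrac18,\tfrac38]+\mathbb Z\}.$$
The unperturbed phase is $\psi/\varepsilon$.

### B. Correction Terms

Fix a smooth $1$-periodic function $\beta$ supported in $[\frac18,\frac38]+\mathbb Z$ with $\int_0^1\beta=1$. Put $B(x,y)=\beta(x-y)\chi(y)$. Let $c,r$ be smooth functions supported in $[-1,1]$ with $\int c=\int r$, and define
$$W[c,r]=c(x)B(x,y)+(Gc)(x)B_x(x,y)+\partial_y\{(Gr)(y)B(y,x)\}. \tag{5}$$
This function is supported in $R$, and
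$$\mathsf M\,W[c,r]=(c,r). \tag{6}$$
Indeed, $\int B(x,y)\,dy=1$ for all $x$, which gives the first component of (6). The first two terms of (5) equal $\partial_x\{(Gc)B\}+\chi(x)B\int c$, and their integral over $x$ is $\chi(y)\int c$. The integral of the third term over $x$ is $(Gr)'=r-\chi\int r$. This gives the second component.

A *control* is a family $u=(u_z)_{z\in\mathbb Z^2}$ of such pairs $u_z=(c_z,r_z)$. For controls, $[u]_k$ and $|u|_k$ denote suprema over both components and all $z$. A control $u$ and a level $a\in\mathbb R$ define
$$Z_u=\frac1h\sum_zh(z)\,W[u_z](\cdot-z),\qquad \Theta=\frac\psi\varepsilon+Z_u-a .$$
We split $h\,b(\Theta)$ among the cells $z+R$ by setting
$$f_z(x,y)=\chi(x)\chi(y)\,\frac{\{h\,b(\Theta)\}\big((x,y)+z\big)}{h(z)} .$$
Then
$$h\,\{b(\Theta)+Z_u\}=\sum_zh(z)\,\{f_z+W[u_z]\}(\cdot-z). \tag{7}$$

### C. The Fixed Point

Let $K_z$ be the operator $K$ with $q_1,q_2$ translated to the cell $z+R$. Define
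$$\Phi_a(u)_z=-\mathsf Mf_z-\sum_{m\ge1}\mathsf MK_z^m\big(f_z+W[u_z]\big). \tag{8}$$
By (6), the equation $u=\Phi_a(u)$ says exactly that each function $f_z+W[u_z]$ satisfies (4). The following result is proved in Appendices A and B.

**Proposition 5.** *For suitable $\delta$ and $\varepsilon$, there are controls $u(a)$, $1$-periodic in $a$, with $u(a)=\Phi_a(u(a))$ and $|u(a)|_1\le1$. The function $Z(x,y,a)=Z_{u(a)}(x,y)$ is smooth and bounded. It satisfies $|Z_a|\le\frac12$, $\psi_x/\varepsilon+Z_x>0$ and $\psi_y/\varepsilon+Z_y>0$.*

*Proof of Theorem 2:* Let $\ell$ be as in the theorem, and apply Lemma 4 to each term of (7). Each term is bounded by a fixed multiple of $h$ and supported in its cell, so the sum may be integrated termwise against $\ell$. We obtain
$$\int\{b(\Theta)+Z(\cdot,\cdot,a)\}\,h\ell=0\qquad\text{for all }a. \tag{9}$$

The map $\tau\mapsto\psi/\varepsilon+Z(x,y,\tau)-\tau$ has derivative at most $-\frac12$. It therefore has a unique zero $\Psi(x,y)$. By the implicit function theorem, $\Psi$ is smooth and $\Psi_x,\Psi_y>0$. Moreover, $\Psi-\psi/\varepsilon$ is bounded.

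Since $Z$ is periodic in $a$, for every integer $j$ we have $\Psi\ge a+j$ if and only if $\Theta\ge j$. Thus $\lfloor\Psi-a\rfloor=\lfloor\Theta\rfloor$, and
$$b(\Psi-a)=b(\Theta)+Z(\cdot,\cdot,a)+(\psi/\varepsilon-\Psi).$$
By (9), the integral $\int b(\Psi-a)h\ell$ does not depend on $a$. Multiply it by $e^{2\pi ika}$ and integrate over $a\in[0,1]$. Since
$$\int_0^1b(\tau-a)e^{2\pi ika}\,da=\frac{e^{2\pi ik\tau}}{2\pi ik},\qquad k\ne0,$$
this yields (2). $\square$

## IV. Nonexistence of Monotone Ancillaries

The function $\Psi$ of Theorem 1 is increasing in both arguments, and only its fractional part is claimed to be ancillary. The next result, proved in Appendix C, shows that some such folding is unavoidable. A set $E\subset(0,\infty)^2$ is a *lower set* if, together with any point, it contains all points of the quadrant that are coordinatewise smaller.

**Theorem 6.** *Let $n\ge1$ and let $E$ be a lower set. If the probability of $\{(S,T)\in E\}$ does not depend on $\rho$, then it equals $0$ or $1$. Hence an ancillary statistic that is nondecreasing in both $S$ and $T$ is almost surely constant.*

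Unlike the obstruction in [5], this covers sets of infinite Lebesgue measure. It rules out any exact version of the approximate ancillary $\sum_i(X_i^2+Y_i^2)=4(S+T)$ that retains its monotonicity.

## V. Conclusion

We have answered the Flatto–Shepp form of the Nile problem affirmatively, for every sample size and with a smooth statistic. The construction uses no group of symmetries. It relies on the hyperbolic constraint on the natural parameter and on the unbiased estimators of zero that this constraint provides.

The result is an existence theorem. Our statistic comes from a fixed point theorem, and its smoothness is asserted on the open quadrant, which carries all the probability. Its level sets have infinitely many components, and we do not claim that conditioning on it improves inference about $\rho$. Whether a smooth ancillary exists for every algebraic constraint on the natural parameter is not decided here.

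## Appendix A: Estimates for the Map $\Phi_a$

**Lemma 7.** *There are $\delta\in(0,\frac14]$ and $C\ge1$ with the following properties. Let $L\ge1$, let $\varepsilon$ be sufficiently small (depending on $L$), and let $u$ be a control with*
$$|u|_1\le1,\qquad [u]_2\le L. \tag{10}$$

*(a) We have $|\Phi_a(u)|_0\le C\varepsilon$ and $[\Phi_a(u)]_2\le L/4+C$.*

*(b) For $k\ge3$ we have $[\Phi_a(u)]_k\le\frac14[u]_k+C_k$, where $C_k$ is determined by $k$, $\varepsilon$ and a bound on $|u|_{k-1}$.*

*(c) Let $u=u(a)$ be smooth in $a$ and satisfy (10) for all $a$. Then, for $j\ge1$,*
$$\partial_a^j\{\Phi_a(u(a))\}=\Lambda\,\partial_a^ju+E_j .$$
*Here $\Lambda$ is a linear operator, depending on $a$ and $u(a)$, with*
$$|\Lambda v|_0\le C\varepsilon|v|_1,\qquad [\Lambda v]_1\le\tfrac14[v]_1+C|v|_0,$$
$$[\Lambda v]_k\le\tfrac14[v]_k+C_k'|v|_{k-1}\quad(k\ge2),$$
*where $C_k'$ is determined by $k$, $\varepsilon$ and a bound on $|u|_{k+1}$. Moreover, $|E_1|_0\le C\varepsilon$ and $[E_1]_1\le C$. Each $|E_j|_k$ is bounded in terms of $\varepsilon$ and finitely many of the norms $|\partial_a^iu|_l$ with $i<j$.*

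*Proof:* Fix a cell and use coordinates centered at it. We estimate the first component of (8). The second is treated by exchanging $x$ with $y$ and $\mathcal S$ with $\mathcal F$. The letter $C$ denotes constants that may depend on $\delta$ but not on $z,a,u,L,\varepsilon$, or on the summation index $m$. We assume throughout that $\varepsilon L\le1$.

**1) The perturbed phase.** By (5), on the cell, $Z_v$ is for any control $v$ a sum of a bounded number of terms of two kinds:

- $\phi(x)A(x,y)$, with $A$ supported in $\mathcal S$;
- $\phi(y)A(x,y)$, with $A$ supported in $\mathcal F$.

The functions $A$ do not depend on $v$ or $\delta$, and they are bounded in every $C^k$ uniformly in $z$ and $\varepsilon$. In the *principal* terms, $\phi$ is a translate of a component of $v$. In the remaining terms, $\phi$ is a translate of a function of the form $Gc$, $Gr$ or $\chi\int r$, so that $|\phi|_k$ is at most a constant times $|v|_{k-1}$.

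Write $Z=Z_u$. By (10), for small $\varepsilon$ we have $\varepsilon|\nabla Z|\le\delta/2$, and the second derivatives of $\varepsilon\Theta$ are bounded by $C$. With $\sigma=\Theta_x/\Theta_y$, it follows that
$$\delta/2\le\varepsilon\Theta_x,\ \varepsilon\Theta_y\le2\ \text{ everywhere},\qquad \varepsilon\Theta_y\ge1,\ \ 0<\sigma\le\delta\ \text{ on }\mathcal F. \tag{11}$$

**2) Two functionals.** Let $y_j(x)$ solve $\Theta(x,y_j)=j$ for $j\in\mathbb Z$. These curves are smooth, and at most $5/\varepsilon$ of them meet any column of the cell. For smooth $F$ supported in $R$, define
$$I[F](x)=\int b(\Theta)F\,dy,\qquad D[F](x)=\sum_j\frac{F}{\Theta_y}\big(x,y_j(x)\big)-\int F\,dy .$$
The distributional derivative of $b$ is the sum of the unit point masses at the integers, minus $1$. Hence
$$D[\Theta_yF]=-I[F_y],\qquad I[F]'=I[F_x]+D[\Theta_xF].$$
Combining these identities gives $D[\Theta_yF]'=D[\Theta_yVF]$, where $V=\partial_x-\sigma\partial_y$. Consequently,
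$$I[F]^{(k)}=I[\partial_x^kF]+\sum_{l=0}^{k-1}D\big[\Theta_yV^{k-1-l}(\sigma\,\partial_x^lF)\big], \tag{12}$$
$$D[F]^{(k)}=D\big[\Theta_yV^k(F/\Theta_y)\big]. \tag{13}$$
If $\Theta$ and $F$ depend smoothly on $a$, the same computation gives
$$\partial_aI[F]=I[F_a]+D[\Theta_aF],\qquad \partial_aD[\Theta_yF]=D[\Theta_yF_a-\Theta_aF_y]. \tag{14}$$

From (11) and the count of the curves, we obtain
$$|I[F]|\le\sup|F|,\qquad |D[F]|\le C\sup|F|, \tag{15}$$
$$|D[F]|\le7\sup|F|\quad\text{if $F$ is supported in }\mathcal F. \tag{16}$$
We also have
$$|I[F]|+|D[F]|\le C\varepsilon\,(\sup|F|+\sup|F_y|). \tag{17}$$
For $D$, this follows from $D[F]=-I[\partial_y(F/\Theta_y)]$. For $I$, integrate by parts using the bounded periodic primitive of $b$.

**3) The highest derivatives.** Let $p_0=\chi(x)\chi(y)h/h(z)$, so that the first marginal of $f_z$ is $I[p_0]$. For $k\ge1$ write
$$F^{\langle k\rangle}=\sum_{l=0}^k\binom kl(-\sigma)^l\,\partial_x^{k-l}\partial_y^lF .$$
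In $Z_v^{\langle k\rangle}$, the only terms containing $k$th derivatives of $v$ come from the principal terms. They have the form $\phi^{(k)}(x)A$ or $(-\sigma)^k\phi^{(k)}(y)A$.

In the first case $\phi^{(k)}(x)$ factors out of $D$, and $|D[p_0A]|\le C\varepsilon$ by (17). In the second case $A$ is supported in $\mathcal F$, so (11) and (16) apply, with $\sigma^k\le\delta$. Together, these terms contribute at most $(C_0\delta+C\varepsilon)[v]_k$ to $|D[p_0Z_v^{\langle k\rangle}]|$, where $C_0$ depends on neither $\delta$ nor $k$.

We now fix $\delta$ with $C_0\delta\le\frac18$ and require $C\varepsilon\le\frac18$. The other terms are bounded by (15), and hence
$$\big|D[p_0Z_v^{\langle k\rangle}]\big|\le\tfrac14[v]_k+c_k|v|_{k-1},\qquad k\ge1, \tag{18}$$
with constants $c_k$ independent of $u$, $L$ and $\varepsilon$.

**4) The series.** Let $P_m(y)$ be the result of applying $m$ times the adjoint of $q_2G$ to the constant $1$ on $[-1,1]$, and put $p_m=p_0P_m$. Since $K_z$ is a tensor product, the first marginal of $K_z^m(f_z+W[u_z])$ equals
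$$(q_1G)^m\phi_m,\qquad \phi_m=I[p_m]+\int W[u_z]P_m\,dy .$$
Both $G$ and its adjoint map $C^{k-1}$ boundedly into $C^k$. Both $q_1G$ and the adjoint of $q_2G$ have norm at most $C\varepsilon\le\frac12$ on $C^0$. Therefore the $p_m$ are bounded in every $C^k$, uniformly in $m$. For any sequence $\phi_m$, we also get
$$\Big|\sum_{m\ge1}(q_1G)^m\phi_m\Big|_0\le C\varepsilon\sup_m|\phi_m|_0,\qquad \Big|\sum_{m\ge1}(q_1G)^m\phi_m\Big|_k\le c_k'\sup_m|\phi_m|_{k-1} \tag{19}$$
for $k\ge1$, with $c'_k$ independent of $u$, $L$ and $\varepsilon$. The terms decay geometrically in each norm, so the series may be differentiated termwise.

**5) Proof of (a).** We have $I[p_m]'=I[\partial_xp_m-\partial_y(\sigma p_m)]$, so $|\phi_m|_1\le C$. By (19), the series in (8) is at most $C\varepsilon$ in $C^0$ and at most $C$ in $C^2$. Also, $|I[p_0]|\le C\varepsilon$ by (17).

Since $V\sigma=\Theta^{\langle2\rangle}/\Theta_y$, equation (12) gives
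$$I[p_0]''=I[\partial_x^2p_0]+D[p_0Z^{\langle2\rangle}]-I[H_y],$$
where
$$H=\frac{p_0\,\psi^{\langle2\rangle}}{\varepsilon\Theta_y}+\sigma Vp_0+\sigma\,\partial_xp_0 .$$
The function $H$ depends on $u$ only through $\varepsilon\nabla Z$, so $|H_y|\le C$. Now (15) and (18) prove (a).

**6) Proof of (b).** Differentiating $\sigma=\Theta_x/\Theta_y$ shows that $\Theta_yV^{k-1}\sigma$ equals $Z^{\langle k\rangle}$ plus terms containing derivatives of $Z$ of order at most $k-1$. By (12) and (15), $I[p_0]^{(k)}$ therefore equals $D[p_0Z^{\langle k\rangle}]$ plus a function bounded in terms of $k$, $\varepsilon$ and $|u|_{k-1}$. The same formula bounds $|\phi_m|_{k-1}$ in these terms, uniformly in $m$. Thus (18) and (19) prove (b).

**7) Proof of (c).** By (14),
$$\partial_aI[p_m]=D[p_mZ_a]-D[p_m].$$
By induction, $\partial_a^jI[p_m]=D[p_m\partial_a^jZ]+D[F_{j,m}]$, where $F_{j,m}$ involves only derivatives of $Z$ of order less than $j$ in $a$. The first component of $\Lambda v$ is accordingly
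$$-D[p_0Z_v]-\sum_{m\ge1}(q_1G)^m\Big(D[p_mZ_v]+\int W[v_z]P_m\,dy\Big).$$
Its supremum is at most $C\varepsilon|v|_1$, by (15), (17) and (19).

By (13), the $k$th derivative of $D[p_0Z_v]$ is $D[p_0Z_v^{\langle k\rangle}]$ plus terms linear in derivatives of $Z_v$ of order less than $k$. Their coefficients contain derivatives of $Z$ of order at most $k+1$. For $k=1$ these coefficients are bounded by $C$, because $|V\Theta_y/\Theta_y|\le C$. The remaining bounds on $\Lambda$ now follow from (18) and (19).

The remainder $E_j$ is obtained by inserting the functions $D[F_{j,m}]$ in place of the marginals in (8), with $F_{1,m}=-p_m$. Its bounds follow from (13), (15), (17) and (19). $\square$

## Appendix B: Proof of Proposition 5

We use the Schauder–Tychonoff theorem [14]: a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.

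Take $\delta$ and $C$ from Lemma 7 and set $L=2C$. Choose $\eta\in(0,1]$, independent of $\varepsilon$, such that $|v|_0\le\eta$ implies $|Z_v|\le\frac12$. Fix $\varepsilon$ so small that Lemma 7 applies and
$$4CL\varepsilon\le1,\qquad 8C^2\varepsilon\le\eta .$$

Let $\mathcal K$ be the set of $1$-periodic families of controls $u(a)$, with components jointly smooth in $a$ and their argument, such that
$$[\partial_a^ju]_k\le M_{k,j}\qquad\text{for all }a\text{ and all }k,j\ge0 .$$
We choose the constants so that $u(a)\mapsto\Phi_a(u(a))$ preserves $\mathcal K$. They are chosen for $j=0$ and all $k$, then for $j=1$ and all $k$, and so on.

*The case $j=0$.* Put $M_{0,0}=M_{1,0}=1$ and $M_{2,0}=L$, so that (10) holds. Lemma 7(a) gives $[\Phi_a(u)]_2\le L$ and $|\Phi_a(u)|_0\le C\varepsilon\le1$. The interpolation inequality $[\phi]_1^2\le4[\phi]_0[\phi]_2$ then gives $[\Phi_a(u)]_1\le1$. For $k\ge3$, put $M_{k,0}=2C_k$ successively, using Lemma 7(b).

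*The case $j=1$, $k\le1$.* Put $M_{0,1}=\eta$ and $M_{1,1}=4C$. By Lemma 7(c), the two corresponding norms of the image are at most
$$4C^2\varepsilon+C\varepsilon\le\eta\qquad\text{and}\qquad C+C\eta+C\le4C .$$

*The case $j\ge2$, $k\le1$.* The constants already chosen bound $|E_j|_1$ by some number $Y/2$. Put $M_{0,j}=Y$ and $M_{1,j}=4CY$. The two norms of the image are at most
$$4C^2\varepsilon Y+Y/2\le Y\qquad\text{and}\qquad CY+CY+Y/2\le4CY .$$

*The case $j\ge1$, $k\ge2$.* By Lemma 7(c), the norm of the image is at most $M_{k,j}/4$ plus a number determined by constants already chosen. Let $M_{k,j}$ be twice that number.

The image also satisfies the remaining requirements. It is periodic in $a$, because $b$ is periodic. Its components are supported in $[-1,1]$, and they have equal integrals because they are the marginals of one function. Hence $\mathcal K$ is preserved.

Give $\mathcal K$ the product, over $z$, of the $C^\infty$ topologies. It is convex, contains $0$, and is compact by the Arzelà–Ascoli and Tychonoff theorems.

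To prove continuity, let a sequence converge in $\mathcal K$. On each cell the phases $\Theta$ then converge uniformly. Hence $b(\Theta)$ converges except at finitely many points of each row and column. By dominated convergence, the images converge pointwise. Since they lie in the compact set $\mathcal K$, they converge in its topology.

The map therefore has a fixed point. The associated function $Z$ is a locally finite sum of smooth functions, and it is bounded by (10). The bound $|Z_a|\le\frac12$ follows from $M_{0,1}=\eta$, and the positivity assertions follow from (11). $\square$

## Appendix C: Proof of Theorem 6

Let $\alpha<1$ be the common probability of $E$. Some point of the quadrant lies outside $E$. Since $E$ is a lower set, it follows that $E\subset\{\min(s,t)<c\}$ for some finite $c$. Put $\nu=n/2-1$. By (1), for all $\lambda>0$,
$$\int_E(st)^\nu e^{-(1+\lambda)s-(1+1/\lambda)t}\,ds\,dt=\alpha\,\Gamma(n/2)^2\,(1+\lambda)^{-n/2}(1+1/\lambda)^{-n/2}. \tag{20}$$
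Both sides are holomorphic in $\lambda$ wherever $1+\lambda$ and $1+1/\lambda$ have positive real parts. Thus (20) extends along the arc $\lambda=e^{i\vartheta}$, $0\le\vartheta<\pi$.

On this arc, put $w=1+\lambda$. Then $1+1/\lambda=\bar w$ and $\operatorname{Re}w=|w|^2/2$. The right-hand side of (20) equals $\alpha\Gamma(n/2)^2|w|^{-n}$. We let $\vartheta\uparrow\pi$, so that $w\to0$ and eventually $|\operatorname{Im}w|\ge|w|/2$.

We claim that, uniformly over intervals $J\subset(0,\infty)$,
$$\int_Js^\nu e^{-ws}\,ds=o(|w|^{-n}). \tag{21}$$
For $n\ge2$, the amplitude $s^\nu e^{-s\operatorname{Re}w}$ is unimodal with maximum $O(|w|^{2-n})$. Integration by parts against $e^{-is\operatorname{Im}w}$ gives the bound $O(|w|^{1-n})$. For $n=1$, the part with $s<1/|w|$ is at most $2|w|^{-1/2}$. On the rest, the amplitude is decreasing and at most $|w|^{1/2}$, so integration by parts again gives $O(|w|^{-1/2})$. This proves (21), and the same bound holds with $\bar w$ in place of $w$.

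Split $E$ into $E\cap\{t<c\}$ and $E\cap\{t\ge c\}$. The horizontal sections of the first set are intervals. The second set lies in $\{s<c\}$, and its vertical sections are intervals. Apply (21) to these sections, and bound the outer integral by $\int_0^ct^\nu dt<\infty$. The left-hand side of (20) is then $o(|w|^{-n})$, so $\alpha=0$.

The last assertion of the theorem follows by applying this to the sublevel sets of the statistic. $\square$
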